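\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tm}{\boldsymbol T_{\!m+2}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Central Limit Theorem for Fr\'echet Means\\ in Tree Space and Non-positively Curved Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a central limit theorem for the sample Fr\'echet means of every probability measure with finite second moment on the space of phylogenetic trees. The mean may lie in a stratum of any co-dimension, and no further condition is placed on the measure. The theorem holds on every $CAT(0)$ polyhedral complex with finitely many shapes of cell, locally finite or not. The limit is a Lipschitz image of a finite-dimensional Gaussian vector, and in tree space we compute it explicitly. On an arbitrary complete $CAT(0)$-space we show that a central limit theorem holds under all bounded local alternatives if and only if the mean has directional derivatives with respect to the measure. The central limit theorem can fail for a measure with three atoms on a compact two-dimensional space. Nevertheless, on every such space it holds, with a Gaussian limit, for almost every reweighting of any given measure.
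\end{abstract}

\section{Introduction}

A Hadamard space $(X,d)$ is a complete $CAT(0)$-space. If $\mu$ is a probability measure on $X$ whose Fr\'echet function
\[F(x)=\frac12\int_X d(x,y)^2\,d\mu(y)\]
is finite, then $F$ has a unique minimiser $x^*$, the Fr\'echet mean of $\mu$. The mean $\hat x_n$ of $n$ independent observations converges to $x^*$, and one would like to know the limiting distribution of $\sqrt n\log_{x^*}\hat x_n$ on the tangent cone at $x^*$. The leading example is the space $\Tm$ of phylogenetic trees with $m+2$ leaves, constructed in \cite{BHV}.

The problem was solved for open books in \cite{Hotz}, and studied for trees with four leaves in \cite{BLO1} and for isolated planar singularities in \cite{HMMN}. Barden, Le and Owen \cite{BLO} treated $\Tm$ when $x^*$ lies in a stratum of co-dimension zero or one. They assume that $\mu$ gives no mass to a set $\mathcal D_{x^*}$ on which the algebraic form of the log map changes, and that a certain matrix is invertible. Barden and Le \cite{BL} went on to strata of all co-dimensions in orthant spaces. Under non-degeneracy conditions on $\mu$ they describe the limit stratum by stratum, on the assumption that a limit exists. The most general result known to us is that of Mattingly, Miller and Tran \cite{MMT}, for smoothly stratified spaces with curvature bounded above. It expresses the limit through the minimisation of the Fr\'echet function perturbed by a Gaussian field. It requires $\mu$ to be \emph{amenable}, which is a domination condition on second derivatives of the squared distance, and \emph{immured}, which means that the logarithms of sample means near $x^*$ lie in the convex cone generated by the logarithm of the support. Example \ref{ex1} below is a measure on tree space with three atoms that is not immured.

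In this paper we remove all of these conditions. Theorem \ref{thm2} gives the limiting distribution for every $\mu$ with finite Fr\'echet function, on every $CAT(0)$ polyhedral complex with finitely many shapes of cell. This class contains all tree spaces and orthant spaces, all finite-dimensional $CAT(0)$ cube complexes and all simplicial Euclidean buildings. The approximation is in mean square, and for that the moment condition is necessary. Theorem \ref{thm3} makes the limit explicit in tree space. It shows that the limit can be non-Gaussian in a top-dimensional stratum, and that one of the co-dimension one cases in \cite{BLO} needs a correction.

It is then natural to ask whether the theorem holds on every Hadamard space. Theorem \ref{thm1} gives a necessary and sufficient condition, Theorem \ref{thm4} shows that the answer is negative, and Theorem \ref{thm5} shows that it is positive for almost every measure.

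The proof has two main steps. First, we condition on the cells of a finite partition to which the observations belong, and apply a known variance bound. This reduces the problem to differentiating a Lipschitz map of finitely many variables, so that no compactness or empirical process theory is needed. Secondly, we show that at a conical point the remainder in the first order expansion of the squared distance satisfies a uniform Lipschitz estimate. Thus the domination that has previously been assumed is automatic. The form of the limit, a minimiser over a critical cone, is familiar from constrained estimation (cf.\ \cite{KR}) and from \cite{MMT}. The spaces in \cite{MMT} may have positive or variable curvature, which Theorem \ref{thm2} does not allow.

\vskip 6pt
Section 2 carries out the reduction on a general Hadamard space. Section 3 obtains the second order expansion on a complex, and Section 4 proves the central limit theorem there. Section 5 computes the limit in tree space, and the last section considers spaces that are not polyhedral.

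\section{Sample Fr\'echet means on a Hadamard space}

All measures are Borel probability measures, concentrated on a separable set and with finite second moment. We write $b(\nu)$ for the mean of $\nu$, and put
\[f_y(x)=\tfrac12d(x,y)^2,\qquad \var(\nu)=\tfrac12\iint d(y,y')^2\,d\nu(y)\,d\nu(y').\]
We use the following standard facts (cf.\ \cite{Sturm}, \cite{BH}). The distance between two constant speed geodesics is a convex function of the parameter. Each $f_y$ is $1$-strongly convex along geodesics. A continuous $1$-strongly convex function $\Phi$ on a Hadamard space has a unique minimiser $x_0$, and
\begin{equation}\label{var}
\Phi(x)\geqslant\Phi(x_0)+\tfrac12d(x,x_0)^2 .
\end{equation}
Finally, Reshetnyak's quadruple inequality states that
\begin{equation}\label{quad}
|f_y(x)-f_y(x')-f_{y'}(x)+f_{y'}(x')|\leqslant d(x,x')\,d(y,y').
\end{equation}

Fix $\mu$, with mean $x^*$, and let $\sigma^2=2F(x^*)$. The completed tangent cone $C$ at $x^*$ is a Hadamard space, whose metric we also denote by $d$. The map $\log=\log_{x^*}:X\to C$ is $1$-Lipschitz and $|\log y|=d(x^*,y)$, where $|v|$ is the distance from $v$ to the apex $0$. Let $\mathcal B$ be the space of bounded measurable functions $h$ with $\int h\,d\mu=0$, with the norm $\|h\|$ of $L^2(\mu)$. When $t>0$ and $1+th\geqslant0$, define
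\[\psi_t(h)=t^{-1}\log b\big((1+th)\mu\big)\in C .\]

\begin{lemma}\label{lem1}
$(i)$ If $h,h'\in\mathcal B$ and $h,h'\geqslant-1$, then the means of $(1+h)\mu$ and $(1+h')\mu$ are at distance at most $\sigma\|h-h'\|$. In particular, $\psi_t$ is $\sigma$-Lipschitz and $\psi_t(0)=0$.

$(ii)$ If $Y_1,\dots,Y_n$ are independent with laws $\mu_1,\dots,\mu_n$ and sample mean $\hat x$, and $\bar x=b(n^{-1}\sum\mu_i)$, then
$\E\,d(\hat x,\bar x)^2\leqslant n^{-2}\sum_i\var(\mu_i)$.
\end{lemma}

Part $(ii)$ is \cite[Theorem 3.1]{Sch}, and the method goes back to \cite{Esc} and \cite{BS}. We include the short proof.

\begin{proof}
$(i)$ Let $x,x'$ be the two means. Add the two instances of \eqref{var}, and use $\int(h-h')\,d\mu=0$ and \eqref{quad}:
\begin{align*}
d(x,x')^2&\leqslant\int(h-h')(y)\{f_y(x')-f_y(x)-f_{x^*}(x')+f_{x^*}(x)\}\,d\mu(y)\\
&\leqslant d(x,x')\,\sigma\|h-h'\|.
\end{align*}

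$(ii)$ Let $\hat x^i$ be the sample mean after $Y_i$ is replaced by an independent copy $Y_i'$. The same argument gives $d(\hat x,\hat x^i)\leqslant d(Y_i,Y_i')/n$. Add \eqref{var} for the empirical measure and for the mixture, take expectations, and then exchange $Y_i$ with $Y_i'$:
\begin{align*}
\E\,d(\hat x,\bar x)^2&\leqslant\frac1n\sum_i\E\{f_{Y_i'}(\hat x)-f_{Y_i}(\hat x)\}\\
&=\frac1{2n}\sum_i\E\{f_{Y_i'}(\hat x)-f_{Y_i}(\hat x)+f_{Y_i}(\hat x^i)-f_{Y_i'}(\hat x^i)\}.
\end{align*}
By \eqref{quad}, the $i$th term of the last sum is at most $\E\,d(Y_i,Y_i')^2/n$.
\end{proof}

For a finite Borel partition $\cP=\{P_1,\dots,P_k\}$ of $X$ into sets of positive measure, put
\[\varepsilon(\cP)=\sum_j\mu(P_j)\var\big(\mu(\,\cdot\mid P_j)\big).\]
This can be made arbitrarily small. Indeed, take a countable partition of the support into sets of small diameter and merge all but finitely many of them into one set $P$, which contributes at most $2\int_Pd(x^*,y)^2d\mu(y)$. We write $\mathcal W_2$ for the quadratic Wasserstein distance on $C$.

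\begin{theorem}\label{thm1}
On any Hadamard space the following are equivalent.
\begin{enumerate}
\item[$(a)$] For every $h\in\mathcal B$, the limit $\psi_0(h)=\lim_{t\downarrow0}\psi_t(h)$ exists.
\item[$(b)$] For every $h\in\mathcal B$, if $\hat x_n$ is the mean of $n$ independent observations with law $(1+h/\sqrt n)\mu$, then $\sqrt n\log\hat x_n$ converges in distribution.
\end{enumerate}
When they hold, the convergence is in $\mathcal W_2$. Moreover, for sampling from $\mu$ itself and any partition $\cP$,
\begin{equation}\label{approx}
\limsup_{n\to\infty}\E\,d\big(\sqrt n\log\hat x_n,\psi_0(g_n)\big)^2\leqslant\varepsilon(\cP),
\end{equation}
where $g_n=\sqrt n\sum_j(\hat p_j/\mu(P_j)-1)1_{P_j}$ and $\hat p_j$ is the proportion of the sample in $P_j$.
\end{theorem}

The implication from $(b)$ to $(a)$ is in the spirit of \cite{vdV}.

\begin{proof}
Assume $(a)$. Let $\mu^n=(1+h/\sqrt n)\mu$, and define $g_n$ with $\mu^n(P_j)$ in place of $\mu(P_j)$. Given the cells to which the observations belong, they are independent, and the average of their conditional laws is
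\[\sum_j\hat p_j\,\mu^n(\,\cdot\mid P_j)=(1+h_n/\sqrt n)\mu,\qquad h_n=h+(1+h/\sqrt n)g_n .\]
Applying Lemma \ref{lem1}$(ii)$ conditionally, we obtain
\[\E\,d\big(\sqrt n\log\hat x_n,\psi_{1/\sqrt n}(h_n)\big)^2\leqslant\sum_j\mu^n(P_j)\var\big(\mu^n(\,\cdot\mid P_j)\big)\longrightarrow\varepsilon(\cP).\]
The $h_n$ lie in a fixed finite-dimensional subspace of $\mathcal B$ and have bounded fourth moments. By the multinomial central limit theorem they converge in distribution to $h+g^{\cP}$, where $g^{\cP}$ is a centred Gaussian vector. Since the $\psi_t$ are all $\sigma$-Lipschitz, they converge to $\psi_0$ uniformly on bounded subsets of that subspace. As $|\psi_t(h_n)|\leqslant\sigma\|h_n\|$, it follows that $\E\,d(\psi_{1/\sqrt n}(h_n),\psi_0(h_n))^2\to0$. This gives \eqref{approx} when $h=0$, and in general
\begin{equation}\label{cauchy}
\limsup_{n\to\infty}\mathcal W_2\big(\sqrt n\log\hat x_n,\psi_0(h+g^{\cP})\big)^2\leqslant\varepsilon(\cP).
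\end{equation}
Since $\varepsilon(\cP)$ is arbitrarily small, the laws of $\sqrt n\log\hat x_n$ form a $\mathcal W_2$-Cauchy sequence, and so converge.

Conversely, assume $(b)$ and apply it to $\lambda h$, where $\lambda>0$. Put $c=\var(\mu)+1$ and $u_n=\lambda\psi_{\lambda/\sqrt n}(h)$. By Lemma \ref{lem1}$(ii)$, for large $n$ the law of $\sqrt n\log\hat x_n$ gives mass at least $3/4$ to the closed ball of radius $2\sqrt c$ about $u_n$. For large $n$ and $n'$ the two laws are at Prokhorov distance less than $1/4$, which forces $d(u_n,u_{n'})\leqslant4\sqrt c+1$. Also, Lemma \ref{lem1}$(i)$ gives $d(\psi_t(h),\psi_{t'}(h))\leqslant2\sigma\|h\|\,|t-t'|/t$, so we may interpolate between consecutive values of $\lambda/\sqrt n$. Hence
\[\limsup_{t,t'\downarrow0}d(\psi_t(h),\psi_{t'}(h))\leqslant(4\sqrt c+1)/\lambda,\]
and $(a)$ follows on letting $\lambda\to\infty$.
\end{proof}

\section{The squared distance near a point of a complex}

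In this section and the next, $X$ is a $CAT(0)$ Euclidean polyhedral complex with finitely many isometry types of cell. Tree space is such a complex once its orthants are cut into unit cubes. We need the following facts from \cite[Chapter I.7]{BH}, in particular 7.28, 7.39, 7.49 and 7.50.
\begin{itemize}
\item $X$ is complete and, after subdivision, we may take it to be simplicial. Straight segments in a simplex are local geodesics, and hence geodesics.
\item There is an $r>0$ such that $\log$ maps the open ball of radius $r$ about $x^*$ isometrically onto the corresponding ball in $C$. We identify these two balls. The cone $C$ is the union of the tangent cones $C_S$ of the simplices $S$ containing $x^*$.
\item For each $\ell$ there is an integer $N$ such that every geodesic of length at most $\ell$ is a concatenation of at most $N$ segments, each lying in a simplex.
\end{itemize}

On $C$ put $\langle v,w\rangle=\frac12\{|v|^2+|w|^2-d(v,w)^2\}$. This is positively homogeneous in each variable, and \eqref{quad} becomes
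\begin{equation}\label{quadC}
|\langle v,w\rangle-\langle v',w\rangle-\langle v,w'\rangle+\langle v',w'\rangle|\leqslant d(v,v')\,d(w,w').
\end{equation}
In particular, $\langle\cdot,w\rangle$ is $|w|$-Lipschitz. It is also concave along geodesics, since its negative is the limit of the convex functions $\{d(\cdot,\lambda w)^2-\lambda^2|w|^2\}/(2\lambda)$ as $\lambda\to\infty$.

For $|v|<r$ and $y\in X$, define the remainder
\[\rho_y(v)=f_y(v)-f_y(x^*)+\langle v,\log y\rangle .\]
The next lemma uses only the fact that $X$ is conical at $x^*$.

\begin{lemma}\label{lem2}
Let $L(y)=2+4d(x^*,y)/r$. If $|v|,|v'|\leqslant t<r/2$, then
\[|\rho_y(v)-\rho_y(v')|\leqslant2L(y)\,t\,d(v,v').\]
\end{lemma}

\begin{proof}
Put $s=1/L(y)$. For all $x,z\in X$,
\[f_y(x)\leqslant\frac{f_z(x)}s+\frac{f_y(z)}{1-s},\]
with equality when $z$ is the point a fraction $s$ of the way from $x$ to $y$. Let $z$ and $z_0$ be these points for $x=v$ and $x=x^*$ respectively. Then $|z_0|\leqslant r/4$ and, by convexity of the metric, $d(z,z_0)\leqslant t$. So both points lie in the conical ball, and $z_0=s\log y$. Using this $z$ for both $v$ and $v'$,
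\[s\{f_y(v')-f_y(v)\}\leqslant f_z(v')-f_z(v)=\tfrac12(|v'|^2-|v|^2)-\langle v',z\rangle+\langle v,z\rangle .\]
Add $\langle v',z_0\rangle-\langle v,z_0\rangle$ to both sides and apply \eqref{quadC}. This gives
\[s\{\rho_y(v')-\rho_y(v)\}\leqslant t\,d(v,v')+d(z,z_0)\,d(v,v')\leqslant2t\,d(v,v').\]
The roles of $v$ and $v'$ can be exchanged.
\end{proof}

Write $R_t(v,y)=t^{-2}\rho_y(tv)$. By Lemma \ref{lem2}, when $ta<r/2$ the function $R_t(\cdot,y)$ is $2aL(y)$-Lipschitz on $\{|v|\leqslant a\}$, and
\begin{equation}\label{dom}
|R_t(v,y)|\leqslant2L(y)|v|^2 .
\end{equation}

\begin{lemma}\label{lem3}
For every $y\in X$ there is a continuous function $Q_y$ on $C$, positively homogeneous of degree two, such that $R_t(\cdot,y)\to\frac12Q_y$ uniformly on bounded sets as $t\downarrow0$. Moreover, uniformly for $v$ in bounded sets,
\begin{equation}\label{expand}
F(tv)=F(x^*)+tD(v)+\tfrac12t^2Q(v)+o(t^2),
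\end{equation}
where
\[D(v)=-\int\langle v,\log y\rangle\,d\mu(y),\qquad Q(v)=\int Q_y(v)\,d\mu(y).\]
\end{lemma}

\begin{proof}
Fix $y$, and take $N$ corresponding to $\ell=d(x^*,y)+r$. Let $S$ be a simplex containing $x^*$. For $x\in S$ with $d(x,x^*)<r$, the distance $d(x,y)$ is the minimum, over all chains of simplices $S=S_0,S_1,\dots,S_N\ni y$ in which consecutive members meet, of
\[\min\Big\{\sum_{i=0}^Nd_{S_i}(z_i,z_{i+1}):z_0=x,\ z_{N+1}=y,\ z_i\in S_{i-1}\cap S_i\text{ for }1\leqslant i\leqslant N\Big\}.\]
By the Tarski--Seidenberg theorem this is a semialgebraic function of $x\in S$. It is determined by the shapes of the $S_i$, the way in which the common faces of consecutive simplices are matched, and the position of $y$ in $S_N$. There are only finitely many possibilities for these data, and for the position of $x^*$ in $S$. Hence $d(\cdot,y)$ is semialgebraic on $S$ near $x^*$ and, as $S$ varies, only finitely many such functions occur up to isometries preserving $x^*$. Each of them determines $\rho_y$ on $S$, because by \eqref{dom} $-\langle v,\log y\rangle$ is the derivative of $f_y(tv)$ at $t=0$.

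For fixed $v\in C_S$, the function $t\mapsto R_t(v,y)$ is bounded and semialgebraic, and so has a limit at $0$ (cf.\ \cite{vdD}). The Lipschitz bound makes the convergence uniform on bounded subsets of $C_S$, and the finiteness just noted makes it uniform in $S$. Homogeneity follows from $R_t(\lambda v,y)=\lambda^2R_{\lambda t}(v,y)$.

Finally, $\sup_{|v|\leqslant a}|R_t(v,y)-R_{t'}(v,y)|$ is lower semicontinuous in $y$, is at most $4a^2L(y)$, and tends to zero as $t,t'\downarrow0$. Dominated convergence gives \eqref{expand}.
\end{proof}

\section{Fr\'echet means on a stratum of arbitrary co-dimension}

The function $D$ is convex and Lipschitz, and it is non-negative because $x^*$ minimises $F$. Hence
\[K=\{v\in C:D(v)=0\}\]
is a closed convex cone. It is the escape cone of \cite{MMT}, and appears also in \cite{BL}. On $K$, the function $\frac12Q$ is the limit of $t^{-2}\{F(tv)-F(x^*)\}$, and so is $1$-strongly convex.

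The cone $K$ may branch. However, the data see it only through a Euclidean space. The map $\pi$ in the next lemma plays the part of the folding maps of \cite{Hotz} and \cite{BLO} and of the tangential collapse of \cite{MMT}.

\begin{lemma}\label{lem4}
There are a Euclidean space $H$ with $\dim H\leqslant\dim X$, and $1$-Lipschitz maps $\pi:K\to H$ and $Z:\supp\mu\to H$, such that $\pi$ is positively homogeneous and affine along geodesics, $|Z(y)|\leqslant d(x^*,y)$, $\int Z\,d\mu=0$, and
\[\langle v,\log y\rangle=\langle\pi v,Z(y)\rangle\qquad(v\in K,\ y\in\supp\mu).\]
\end{lemma}

\begin{proof}
Put $a_y=\langle\cdot,\log y\rangle$. If $v''$ is the midpoint of $v,v'\in K$, then $2a_y(v'')-a_y(v)-a_y(v')$ is a continuous non-negative function of $y$ with integral zero. So $a_y$ is affine along the geodesics of $K$ for every $y\in\supp\mu$.

Among the points of $K$ of norm less than $r$, choose a point $p$ for which the simplex $S$ containing it in its relative interior has the largest dimension. Every point near $p$ is interior to a simplex having $S$ as a face. By maximality, the Euclidean convex cone $K_0=K\cap C_S$ is a neighbourhood of $p$ in $K$. Let $V$ be its linear span. On $K_0$ we have $a_y=\langle\cdot,Z(y)\rangle$ for a unique $Z(y)\in V$. Since $K_0$ has interior in $V$, \eqref{quadC} gives $|Z(y)-Z(y')|\leqslant d(y,y')$ and $|Z(y)|\leqslant d(x^*,y)$. Also $\int Z\,d\mu=0$, because $D$ vanishes on $K_0$.

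For $v\in K$, the geodesic $\gamma:[0,1]\to K$ from $p$ to $v$ begins with a segment in $K_0$. Put $\pi_0v=p+\gamma'(0)\in V$. This map is $1$-Lipschitz by convexity of the metric, and $a_y(v)=\langle\pi_0v,Z(y)\rangle$ because $a_y$ is affine along $\gamma$. Let $H$ be the span of the $Z(y)$, and let $\pi$ be $\pi_0$ followed by orthogonal projection onto $H$. Each coordinate of $\pi$ is a linear combination of the $a_y$, and so is affine and homogeneous.
\end{proof}

We may now define, for $\xi\in H$,
\begin{equation}\label{Psi}
\Psi(\xi)=\argmin_{v\in K}\left\{\tfrac12Q(v)-\langle\pi v,\xi\rangle\right\}.
\end{equation}
The function minimised is continuous and $1$-strongly convex, so $\Psi$ is well defined. It is positively homogeneous. It is also $1$-Lipschitz since, with $v=\Psi(\xi)$ and $v'=\Psi(\xi')$, \eqref{var} gives $d(v,v')^2\leqslant\langle\pi v-\pi v',\xi-\xi'\rangle$.

\begin{lemma}\label{lem5}
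For every $h\in\mathcal B$, $\psi_t(h)\to\Psi(\int hZ\,d\mu)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Fix $a\geqslant\sigma\|h\|$ and let $B=\{|v|\leqslant a\}$, so that $v_t=\psi_t(h)\in B$. For small $t$, the point $v_t$ minimises on $B$ the function
\[\Phi_t(v)=t^{-2}\int\{f_y(tv)-f_y(x^*)\}(1+th(y))\,d\mu(y).\]
By Lemma \ref{lem3} and \eqref{dom}, $|\Phi_t-D/t-J|\leqslant\delta_t$ on $B$, where $\delta_t\to0$ and
\[J(v)=\tfrac12Q(v)-\int h(y)\langle v,\log y\rangle\,d\mu(y).\]
The function $J$ is bounded and continuous on $B$. Since $D\geqslant0$, the numbers $m_t=\inf_B(D/t+J)$ increase as $t$ decreases. They are at most $0$, and so they converge. For $t'<t$, \eqref{var} and $D/t\leqslant D/t'$ give
\[\tfrac12d(v_t,v_{t'})^2\leqslant\Phi_t(v_{t'})-\Phi_t(v_t)\leqslant m_{t'}-m_t+2\delta_t+2\delta_{t'} .\]
Thus $v_t$ converges to some $v_0$. From $\Phi_t(v_t)\leqslant\Phi_t(0)=0$ we get $D(v_t)=O(t)$, so that $v_0\in K$. For $v\in K\cap B$,
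\[J(v_t)-\delta_t\leqslant\Phi_t(v_t)\leqslant\Phi_t(v)\leqslant J(v)+\delta_t .\]
As $a$ may be arbitrarily large, $v_0$ minimises $J$ on $K$. By Lemma \ref{lem4}, this is the problem \eqref{Psi} with $\xi=\int hZ\,d\mu$.
\end{proof}

\begin{theorem}\label{thm2}
Let $X$ be a $CAT(0)$ Euclidean polyhedral complex with finitely many shapes of cell, and let $\mu$ be any probability measure on $X$ with finite Fr\'echet function. If $Y_1,Y_2,\dots$ are independent with law $\mu$, and $\hat x_n$ is the mean of the first $n$, then
\begin{equation}\label{main}
\E\,d\Big(\sqrt n\log_{x^*}\hat x_n,\ \Psi\Big(\frac1{\sqrt n}\sum_{i=1}^nZ(Y_i)\Big)\Big)^2\longrightarrow0 .
\end{equation}
Consequently $\sqrt n\log_{x^*}\hat x_n\to\Psi(\zeta)$ in distribution and in $\mathcal W_2$, where $\zeta$ is a centred Gaussian vector in $H$ with the covariance of $Z(Y_1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem5}, condition $(a)$ of Theorem \ref{thm1} holds. Fix a partition $\cP$, and let $Z_{\cP}$ be the conditional expectation of $Z$ given $\cP$. Since $\int Z\,d\mu=0$, we have $\psi_0(g_n)=\Psi(n^{-1/2}\sum_iZ_{\cP}(Y_i))$. As $Z$ is $1$-Lipschitz,
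\[\E\Big|\frac1{\sqrt n}\sum_i(Z-Z_{\cP})(Y_i)\Big|^2=\int|Z-Z_{\cP}|^2\,d\mu\leqslant\varepsilon(\cP).\]
By \eqref{approx} and the Lipschitz property of $\Psi$, the upper limit of the left side of \eqref{main} is at most $4\varepsilon(\cP)$, which is arbitrarily small. The last assertion follows from the central limit theorem in $H$.
\end{proof}

The limit does not depend on the choices made in Lemma \ref{lem4}, since $\langle\pi\,\cdot,\zeta\rangle$ is the centred Gaussian field on $K$ with covariance $\E\langle v,\log Y_1\rangle\langle v',\log Y_1\rangle$.

The moment condition cannot be weakened in \eqref{main}. Moving $\hat x_n$ towards $Y_1$ cannot decrease the sample Fr\'echet function, so $d(\hat x_n,Y_1)\leqslant\sum_{i\geqslant2}d(\hat x_n,Y_i)$. For any $o\in X$ this gives $n\,d(o,\hat x_n)\geqslant d(o,Y_1)-\sum_{i\geqslant2}d(o,Y_i)$. By independence, $\hat x_n$ has a finite second moment only if $Y_1$ does.

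\vskip 6pt
Theorem \ref{thm2} also holds when the cells are hyperbolic. The facts quoted from \cite{BH} remain valid, except that the ball about $x^*$ is now a ball in a hyperbolic cone. The map $\log$ still identifies it with a ball in $C$, with distortion tending to $1$ as the radius tends to $0$. Three steps need modification.
\begin{itemize}
\item In Lemma \ref{lem2}, the hyperbolic cosine rule gives $f_z(v)=\Xi(|v|^2,|z|^2,\langle v,z\rangle)$, where $\Xi$ is analytic near the origin and $\partial_3\Xi(0,\cdot,0)=-1$. For small $r$ it follows that $f_z(v')-f_z(v)=\langle v,z\rangle-\langle v',z\rangle+O(t)\,d(v,v')$, and the lemma holds with a larger constant.
\item In Lemma \ref{lem3}, the functions are definable in the real exponential field. This is o-minimal \cite{Wilkie}, so bounded definable functions again have one-sided limits.
\item For the strong convexity of $\frac12Q$, let $v,v'\in K$ and let $tv_t$ be the midpoint in $X$ of $tv$ and $tv'$. Then $v_t$ tends to the midpoint $v''$ of $v$ and $v'$ in $C$. Since $D(v_t)\geqslant0$, the strong convexity of $F$ and \eqref{expand} give $\frac12Q(v'')\leqslant\frac14Q(v)+\frac14Q(v')-\frac18d(v,v')^2$.
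\end{itemize}

\section{The limiting distribution in tree space}

We now compute $K$ and $Q$ for $X=\Tm$. A tree is a non-negative vector $x=(x_e)\in\R^M$, indexed by the edge-types, whose support $E(x)$ consists of pairwise compatible edges. We write $e\nsim g$ when $e$ and $g$ are incompatible, and take the maximum of the empty set to be $0$. It is convenient to put the description of geodesics in \cite{OP} and \cite{MOP} into variational form.

\begin{lemma}\label{lem6}
For any trees $x$ and $y$, $d(x,y)^2=\sum_e(x_e-y_e)^2+\Delta(x,y)$, where
\[\Delta(x,y)=\inf_{\lambda\in(0,\infty)^{E(y)}}\Big\{\sum_{e\in E(x)}x_e^2\max_{g\in E(y),\,g\nsim e}\lambda_g+\sum_{g\in E(y)}\frac{y_g^2}{\lambda_g}\Big\}.\]
\end{lemma}

\begin{proof}
The squared distance is the least energy of a path parametrised by $[0,1]$, and the energy is a sum over coordinates. Given $\lambda$, let each edge $g$ of $y$ that is incompatible with an edge of $x$ grow linearly from time $1/(1+\lambda_g)$. Let each edge $e$ of $x$ that is incompatible with an edge of $y$ shrink linearly to zero at time $1/(1+\max_{g\nsim e}\lambda_g)$. Interpolate the other coordinates linearly. Incompatible edges are never present together, so this is a path in $\Tm$. Its energy is at most $\sum(x_e-y_e)^2$ plus the expression in braces.

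Conversely, consider the geodesic. If $g\in E(y)$ is incompatible with an edge of $x$, let $s_g\in(0,1)$ be the last time at which its coordinate vanishes, and put $\lambda_g=(1-s_g)/s_g$. That coordinate has energy at least $y_g^2(1+1/\lambda_g)$. Each $e\in E(x)$ with $e\nsim g$ vanishes at time $s_g$, and so has energy at least $x_e^2(1+\lambda_g)$. Every coordinate has energy at least $(x_e-y_e)^2$. Letting the remaining $\lambda_g$ tend to infinity gives the reverse inequality.
\end{proof}

Let $E=E(x^*)$. The tangent cone is $C=\R^E\times C^\perp$, where $C^\perp$ consists of the trees all of whose edges lie outside $E$ and are compatible with $E$. For a tree $y$, let $y^\perp\in C^\perp$ be the part of $y$ formed by such edges, and let $I$ be the set of edges of $y$ that are incompatible with some edge of $E$. For $\lambda\in(0,\infty)^I$ and any edge-type $e$, put $\Lambda_e(\lambda)=\max\{\lambda_g:g\in I,\ g\nsim e\}$. The function
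\[\cE(\lambda)=\sum_{e\in E}(x_e^*)^2\Lambda_e(\lambda)+\sum_{g\in I}y_g^2/\lambda_g\]
is strictly convex and tends to infinity when any $\lambda_g$ tends to $0$ or $\infty$. From now on $\lambda$ denotes its minimiser, and $\Lambda_e=\Lambda_e(y)$ the corresponding values.

Let $c_1>\dots>c_k$ be the distinct values of the $\lambda_g$, and put $B_i=\{g\in I:\lambda_g=c_i\}$ and $A_i=\{e\in E:\Lambda_e=c_i\}$. The path in the proof of Lemma \ref{lem6} exchanges $A_i$ for $B_i$ at time $1/(1+c_i)$, so these sets form the minimal support of the geodesic from $x^*$ to $y$. For $S\subseteq B_i$, let $A(S)$ be the set of edges of $A_i$ that are incompatible with some member of $S$. Write $\|\cdot\|$ for the Euclidean norm of the lengths of a set of edges, in $x^*$ or in $y$ as appropriate. Differentiating $\cE$ in the directions $1_S$ and $-1_{B_i}$ gives
\[c_i\|A(S)\|\geqslant\|S\|,\qquad c_i\|A_i\|=\|B_i\|.\]
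Call $S$ \emph{tight} if the first relation is an equality. Let $L_y\subseteq\R^E$ be the convex cone generated by the vectors $x^*1_{A_i}$ together with the vectors $-x^*1_{A(S)}$ for tight $S$. Define $q_y$, and the vector $z(y)\in\R^E$, by
\[q_y(u)=\min_{\ell\in L_y}\sum_{e\in E}\Lambda_e(u_e-\ell_e)^2,\qquad z_e(y)=y_e-(1+\Lambda_e)x^*_e .\]
For an edge $f$ of $C^\perp$, put $\kappa_f(y)=\Lambda_f$ if $f$ is compatible with all edges of $y^\perp$, and $\kappa_f(y)=0$ otherwise.

\begin{lemma}\label{lem7}
For every tree $y$ and every $(u,w)\in\R^E\times C^\perp$,
\begin{align*}
\langle(u,w),\log y\rangle&=\langle u,z(y)\rangle+\langle w,y^\perp\rangle,\\
Q_y(u,w)&=|u|^2+q_y(u)+\sum_f(1+\kappa_f(y))\,w_f^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $x_t=x^*+t(u,w)$, and let $E_0$ be the set of edges of $w$ that are compatible with $y^\perp$. We claim that, for small $t$,
\begin{equation}\label{split}
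\Delta(x_t,y)=t\Delta(w,y^\perp)+\min\cE_t,
\end{equation}
where
\[\cE_t(\lambda')=\sum_{e\in E}(x^*_e+tu_e)^2\Lambda_e(\lambda')+t^2\sum_{f\in E_0}w_f^2\Lambda_f(\lambda')+\sum_{g\in I}y_g^2/\lambda'_g .\]
Edges common to $y$ and $x^*$ do not contribute to $\Delta(x_t,y)$. For each edge of $w$ outside $E_0$, restrict the maximum in Lemma \ref{lem6} to the edges of $y^\perp$. This can only decrease the expression, and it splits the infimum into $\Delta(tw,y^\perp)=t\Delta(w,y^\perp)$ and $\min\cE_t$. The minimisers of $\cE_t$ stay bounded, while nearly optimal weights for $\Delta(tw,y^\perp)$ are bounded below by a constant multiple of $1/t$. So for small $t$ the restriction changes nothing, and \eqref{split} follows.

Near $\lambda$, the function $\cE$ is strongly convex and $\cE_t-\cE$ has Lipschitz constant $O(t)$. Hence the convex function $\cE_t$ is minimised at $\lambda+t\eta_t$, with $\eta_t$ bounded. For $\eta\in\R^I$ and $e\in E$, put $\hat\eta_e=\max\{\eta_g:g\nsim e,\ \lambda_g=\Lambda_e\}$. Uniformly for bounded $\eta$,
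\begin{align*}
\cE_t(\lambda+t\eta)=\cE(\lambda)&+t\Big\{2\sum_{e\in E}\Lambda_ex^*_eu_e+\cE'(\eta)\Big\}\\
&+t^2\Big\{\Gamma(\eta)+\sum_{f\in E_0}\Lambda_fw_f^2\Big\}+O(t^3),
\end{align*}
where
\begin{align*}
\cE'(\eta)&=\sum_{e\in E}(x_e^*)^2\hat\eta_e-\sum_{g\in I}y_g^2\eta_g/\lambda_g^2\ \geqslant0,\\
\Gamma(\eta)&=\sum_{e\in E}(\Lambda_eu_e^2+2x_e^*u_e\hat\eta_e)+\sum_{g\in I}y_g^2\eta_g^2/\lambda_g^3 .
\end{align*}
Comparison with $\eta=0$ shows that $\cE'(\eta_t)=O(t)$. Use a fixed $\eta$ with $\cE'(\eta)=0$ for an upper bound, and a limit point of $\eta_t$ for a lower bound. This gives
\[\min\cE_t=\cE(\lambda)+2t\sum_{e\in E}\Lambda_ex^*_eu_e+t^2\Big\{\min_{\cE'(\eta)=0}\Gamma(\eta)+\sum_f\kappa_f(y)w_f^2\Big\}+o(t^2).\]

To evaluate the inner minimum, write $\eta=a_i+\sum_ja_{ij}1_{S_{ij}}$ on $B_i$, where $a_{ij}>0$ and the $S_{ij}$ are the nested upper level sets of $\eta$. Then $\hat\eta=a_i+\sum_ja_{ij}1_{A(S_{ij})}$ on $A_i$, and
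\[\cE'(\eta)=\sum_{i,j}a_{ij}\{\|A(S_{ij})\|^2-\|S_{ij}\|^2/c_i^2\}.\]
So $\cE'(\eta)=0$ exactly when all the $S_{ij}$ are tight. In that case $\eta$ on $B_i$ with weights $y_g^2/c_i^2$ has the same distribution as $\hat\eta$ on $A_i$ with weights $(x_e^*)^2$. Equating second moments gives
\[\Gamma(\eta)=\sum_{e\in E}\Lambda_e(u_e-\ell_e)^2,\]
where $\ell_e=-x_e^*\hat\eta_e/c_i$ on $A_i$ and $\ell_e=0$ elsewhere, so that $\ell\in L_y$. Every $\ell\in L_y$ arises in this way. Indeed, if $\eta$ is formed as above from tight sets that need not be nested, then $\hat\eta\leqslant a_i+\sum_ja_{ij}1_{A(S_{ij})}$ on $A_i$, and strict inequality at any edge would make $\cE'(\eta)$ negative. Thus the inner minimum is $q_y(u)$.

Finally, Lemma \ref{lem6} gives $\langle w,y^\perp\rangle=\sum_fw_fy_f-\frac12\Delta(w,y^\perp)$. Both formulae now follow by collecting the terms in $t$ and $t^2$ in $\frac12d(x_t,y)^2$.
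\end{proof}

The quadratic term therefore has no cross terms between the stratum and the directions normal to it, and it is diagonal in the latter. Let $Y$ have law $\mu$. Since $D\geqslant0$, we have $\E z(Y)=0$ and $K=\R^E\times K^\perp$, where
\[K^\perp=\{w\in C^\perp:\E\langle w,Y^\perp\rangle=0\}.\]
Put $q=\E q_Y$ and $\kappa_f=\E\kappa_f(Y)$, which are finite by \eqref{dom}. With probability tending to one, $\log\hat x_n$ is the vector $\hat x_n-x^*$ of $\R^M$. Theorem \ref{thm2} and Lemma \ref{lem7} now give the following result.

\begin{theorem}\label{thm3}
Let $\mu$ be any probability measure on $\Tm$ with finite Fr\'echet function, with mean $x^*$ in any stratum. Then $\sqrt n(\hat x_n-x^*)$ converges in distribution to $(U,W)\in\R^E\times K^\perp$, where
\begin{align*}
U&=\argmin_{u\in\R^E}\Big\{\tfrac12|u|^2+\tfrac12q(u)-\langle u,N\rangle\Big\},\\
W&=\argmin_{w\in K^\perp}\Big\{\tfrac12\sum_f(1+\kappa_f)w_f^2-G(w)\Big\}.
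\end{align*}
Here $(N,G)$ is a centred Gaussian vector with the covariance of $(z(Y),\langle\cdot,Y^\perp\rangle)$. It takes values in a space of dimension at most $m$, and $G$ is affine along the geodesics of $K^\perp$.
\end{theorem}

If the only non-empty tight sets are the $B_i$, then $L_y$ is the span of the vectors $x^*1_{A_i}$, and $q_y$ is the quadratic form of the matrix $-M_{x^*}(y)$ of \cite{BLO}. When this holds almost surely, $U$ is Gaussian, with the covariance found in \cite[Theorem 2]{BLO}. Since $q\geqslant0$, the matrix assumed there to be invertible always is.

In the two examples below the space is $\boldsymbol T_{\!5}$. The leaves and root are labelled $1,\dots,6$, and an edge is named by one side of its split.

\begin{ex}\label{ex1}
Let $x^*$ have edges $12,34,56$, each of length $1$. Let $y_1$ have edges $234,23,56$, of lengths $1,1,2$. Let $y_2=(3,1,\frac34)$ and $y_3=(1,3,\frac14)$ in the orthant of $x^*$, and give each $y_i$ mass $1/3$. For $y_1$ we find $\lambda_{234}=\lambda_{23}=1$, and $\{234\}$ is the only proper non-empty tight set. The three logarithms are $(-2,-2,1)$, $(2,0,-\frac14)$ and $(0,2,-\frac34)$. They sum to zero, so $x^*$ is the mean. With $\nu=(1,-1,0)/\sqrt2$ we have $q(u)=\frac13\max\{\langle u,\nu\rangle,0\}^2$, and hence
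\[U=N-\tfrac14\max\{\langle N,\nu\rangle,0\}\,\nu .\]
So the limit is neither Gaussian nor centred, although $x^*$ is a binary tree. The vector $N$ lies in the plane spanned by the logarithms, and $\nu$ does not. Thus $U$ lies outside that plane with probability $1/2$, and $\mu$ is not immured.
\end{ex}

\begin{ex}\label{ex2}
Let $x^*$ have only the edges $12$ and $56$, each of length $1$. Its stratum has co-dimension one, and $C^\perp$ has three rays, $\alpha=123$, $\beta=124$ and $\gamma=34$. Let $y_1$ have edges $13,25,46$, of lengths $10,3,4$. Let $y_2$ and $y_3$ have edges $12,56,\alpha$ and $12,56,\beta$ respectively, of lengths $\frac{13}2,4,1$. Give each $y_i$ mass $1/3$. For $y_1$ we find $\lambda=(10,5,5)$, so that $z(y_1)=(-11,-6)$, $\Lambda_\alpha=5$ and $\Lambda_\beta=10$. Then $\E z(Y)=0$ and $D\geqslant0$, so $x^*$ is the mean. The cone $K^\perp$ is the line formed by the rays $\alpha$ and $\beta$, and $\kappa_\alpha=5/3$, $\kappa_\beta=10/3$. In the signed coordinate on this line, with $\theta$ a centred Gaussian variable of variance $2/3$,
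\[W=\tfrac38\theta\quad\text{if }\theta\geqslant0,\qquad W=\tfrac3{13}\theta\quad\text{if }\theta<0 .\]
The inequality $\kappa_\alpha\neq\kappa_\beta$ persists if the atoms are spread uniformly over small cubes, with the $12$- and $56$-coordinates of the last two adjusted to keep the mean at $x^*$. The measure is then absolutely continuous. Theorem 3$(c)$ of \cite{BLO}, as stated in the arXiv version, asserts a Gaussian limit in this situation. It needs the additional hypothesis $\kappa_\alpha=\kappa_\beta$.
\end{ex}

\section{Spaces that are not polyhedral}

The finiteness of the complex was used in Lemma \ref{lem3} to prevent the second order term from oscillating. Some such restriction is unavoidable, even if the space is Euclidean near the mean.

\begin{theorem}\label{thm4}
There are a compact two-dimensional $CAT(0)$-space and a measure on it with three atoms, such that a neighbourhood of the mean is a Euclidean disc and $\sqrt n\log\hat x_n$ does not converge in distribution.
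\end{theorem}

\begin{proof}
Let $\epsilon_k=2^{-k^2}$. Define an even convex function $\phi$ by $\phi(0)=\phi'(0)=0$, with $\phi''(s)=2$ when $\epsilon_{k+1}<|s|<\epsilon_k$ for an even $k$, and $\phi''(s)=0$ otherwise. Put $n_k=1/(\epsilon_k\epsilon_{k+1})$ and $t_k=n_k^{-1/2}$. Then $\phi(t_ks)/t_k^2$ converges locally uniformly to $s^2$ along even $k$, and to $0$ along odd $k$.

Glue two copies of $\R^2$ along the closed convex set $\Omega=\{(s,s'):s'\leqslant-\phi(s)\}$. The result is $CAT(0)$ by \cite[II.11.1]{BH}, and we take $X$ to be a large closed ball in it. Let $\mu$ be uniform on the points $(\pm1,2)$ of the first copy and the point $y=(0,1)$ of the second. At $x^*=(0,1)$ in the first copy, their logarithms are $(\pm1,1)$ and $(0,-2)$. So $x^*$ is the mean.

For $x=x^*+t(a,c)$, the distance $d(x,y)$ is the minimum over $z\in\Omega$ of $|x-z|+|z-y|$. By monotonicity, the minimum is attained at a point $z=(ts,-\phi(ts))$ with $s$ between $0$ and $a$. Since $0\leqslant\phi(s)\leqslant s^2$, Taylor's theorem gives, locally uniformly in $(a,c)$,
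\[d(x,y)=2+tc+t^2\min_s\left\{\tfrac12(a-s)^2+\tfrac12s^2+2\phi(ts)/t^2\right\}+O(t^3).\]
Hence $R_{t_k}((a,c),y)\to\frac12(\vartheta a^2+c^2)$, where $\vartheta=5/3$ along even $k$ and $\vartheta=1$ along odd $k$.

Let $F_n$ be the sample Fr\'echet function. Along either subsequence of $n=n_k$, the $1$-strongly convex functions $n\{F_n(x^*+v/\sqrt n)-F_n(x^*)\}$ of $v=(a,c)$ converge in distribution, locally uniformly, to
\[\tfrac16(2+\vartheta)a^2+\tfrac12c^2-\langle v,N\rangle,\]
where $N$ is a centred Gaussian vector whose first coordinate has variance $2/3$. By \eqref{var} their minimisers converge too. So the first coordinate of $\sqrt n\log\hat x_n$ has limiting variance $54/121$ along one subsequence and $2/3$ along the other.
\end{proof}

Such behaviour is exceptional, and so are non-Gaussian limits. To see this we use Lytchak's form of Rademacher's theorem (\cite[Theorem 1.6]{Lyt}; see also \cite[Proposition 11]{Sta}). It states that a Lipschitz map $\beta$ from an open subset of $\R^k$ to a Hadamard space has, at almost every $p$, a differential $u\mapsto\lim_{t\downarrow0}t^{-1}\log_{\beta(p)}\beta(p+tu)$, which is a linear map onto a Euclidean subspace of the tangent cone.

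\begin{theorem}\label{thm5}
Let $\mu$ be a measure with finite Fr\'echet function on any Hadamard space. Let $\varphi_1,\varphi_2,\ldots\in\mathcal B$ span an $L^2(\mu)$-dense subspace of $\mathcal B$, with $\sum_j\sup|\varphi_j|\leqslant1/2$. For $\omega\in[-1,1]^{\mathbb N}$ put
\[\mu_\omega=\Big(1+\sum_j\omega_j\varphi_j\Big)\mu .\]
Then for almost every $\omega$, with respect to the product of uniform measures, the sample means $\hat x_n$ of $\mu_\omega$ are such that $\sqrt n\log_{b(\mu_\omega)}\hat x_n$ converges in $\mathcal W_2$ to a centred Gaussian measure on a Hilbert space isometrically embedded in the tangent cone. This Hilbert space may be a single point.
\end{theorem}

\begin{proof}
Write $\mu_\omega=(1+h_\omega)\mu$, and let $\psi^\omega_t$ and $\mathcal B_\omega$ be defined from $\mu_\omega$ as in Section 2. By Lemma \ref{lem1}$(i)$, $b(\mu_\omega)$ is a Lipschitz function of $(\omega_1,\dots,\omega_k)$ when the other coordinates are fixed. The existence of a linear differential in these variables is a Borel condition on $\omega$, since it can be expressed through countably many limits of distances between means. By the theorem just quoted and Fubini's theorem, for almost every $\omega$ it holds for all $k$.

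Fix such an $\omega$. If $\varphi$ is a finite linear combination of the $\varphi_j$ and $h=\varphi/(1+h_\omega)$, then $(1+th)\mu_\omega=(1+h_\omega+t\varphi)\mu$. So $\psi_0^\omega(h)$ exists and is linear in such $h$. Its values lie in an increasing union of Euclidean subspaces of the tangent cone, whose closure is a Hilbert space $H_\omega$. These $h$ are dense in $\mathcal B_\omega$, and the maps $\psi_t^\omega$ have a common Lipschitz constant. Hence $\psi_0^\omega$ exists on all of $\mathcal B_\omega$ and is a linear map into $H_\omega$.

Theorem \ref{thm1} now gives convergence. By \eqref{cauchy}, the limit is a $\mathcal W_2$-limit of the centred Gaussian laws of the vectors $\psi_0^\omega(g^{\cP})$, and so is itself a centred Gaussian measure on $H_\omega$.
\end{proof}

Theorem \ref{thm1} reduces the central limit theorem on any other class of Hadamard spaces to a deterministic question about directional derivatives. We have not answered that question for complexes whose cells have variable curvature.

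\end{document}
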